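\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[page]{appendix}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BBP}{{\mathbb P}}
\newcommand{\BBE}{{\mathbb E}}
\newcommand{\IND}{{\mathbb I}}
\newcommand{\clW}{{\cal W}}
\newcommand{\clU}{{\cal U}}
\newcommand{\Pe}{P^{(n)}_{e,{\rm avg}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\def\qed{\hfill$\Box$\par\medbreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Sample Complexity of Channel Coding at Every Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the smallest blocklength at which a memoryless channel
supports a given target rate and error probability. Viaud and
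Kontoyiannis recently determined this {\em sample complexity} for
discrete channels at target rate zero, and left positive target rates
open. We show that no formula of their type can hold at all rates, even
for the binary symmetric channel, and that the answer is governed by a
{\em truncated} version of the channel's R\'{e}nyi capacities. The
resulting single-letter formula gives the optimal blocklength up to a
squaring of the error probability and logarithmic factors in that
probability, and the square cannot be replaced by a smaller power. It
holds for arbitrary input and output alphabets and for every rate,
however close to capacity, and all constants are absolute and explicit.
The main step is a converse of sphere-packing type whose prefactor
depends on neither the channel, the rate, nor the blocklength. We also
obtain the corresponding characterization for classical-quantum channels,
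with constants independent of the dimension.
\end{abstract}

\newpage

\section{Introduction}

\subsection{Channels and codes}

Let $A$ be any set and $B$ any measurable space. A {\em channel} $W$
assigns a distribution $W(\cdot|x)$ on $B$ to each $x\in A$, and its
independent uses form the {\em memoryless channel} $\clW=\{W^n\}$. If $A$
and $B$ are finite, $\clW$ is a {\em discrete memoryless channel} (DMC).
A {\em code} of blocklength $n$ and size $M$ is a list of codewords
$x^n(1),\ldots,x^n(M)\in A^n$, with repetitions allowed, together with a
measurable partition $D_1,\ldots,D_M$ of $B^n$. Its average error
probability is
$$\Pe:=\frac1M\sum_{j=1}^M\big[1-W^n(D_j|x^n(j))\big].$$

\subsection{Fundamental limits and approximations}

How long must a code be in order to operate at rate $\beta$ with error
probability $\epsilon$? The classical answers are asymptotic. The normal
approximation~\cite{strassen,PPV} suggests a blocklength of order
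$V\log(1/\epsilon)/(C-\beta)^2$, where $C=C(\clW)$ is the capacity and
$V$ the dispersion. It is justified when the channel and $\epsilon$ are
fixed and $\beta\uparrow C$. The random coding and sphere-packing
bounds~\cite{gallager,SGB} give the answer above the critical rate when
the channel and $\beta$ are fixed and $\epsilon\downarrow0$.

The finite-blocklength versions of these results are not uniform. Their
error terms involve the alphabet sizes, moments of the information
density, or the blocklength itself. For instance, the sphere-packing
bounds of Nakibo\u{g}lu~\cite{nakiboglu} for general alphabets, and of
Cheng, Hsieh and Tomamichel~\cite{CHT} for classical-quantum channels,
have prefactors that decay polynomially in $n$. Such a bound is silent
about a given $\epsilon$ once $n$ exceeds a power of $1/\epsilon$, as it
must for noisy channels at rates close enough to capacity. One-shot
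bounds~\cite{PPV} apply to every channel, but they involve optimizations
over distributions on $A^n$ or $B^n$.

\subsection{Sample complexity at a target rate}

Viaud and Kontoyiannis~\cite{VK} proposed looking for answers that hold
with absolute constants for all channels at once, like those available
in binary hypothesis testing~\cite{PJL}. For a target rate $\beta\geq0$,
call
$$\max\Big\{\Pe,\,\frac{e^{n\beta}}{M}\Big\}$$
the {\em risk} of a code. The {\em sample complexity}
$n^*(\clW,\epsilon;\beta)$ is the smallest blocklength of a code with
risk at most $\epsilon$, or $\infty$ if there is none. Such a code carries
at least $n\beta+\log(1/\epsilon)$ nats with error probability at most
$\epsilon$.

The main result of~\cite{VK} is that, for every DMC,
$n^*(\clW,\epsilon;0)$ is essentially within a factor of two of
$\log(1/\epsilon)/C_{1/2}(\clW)$, where $C_\alpha(\clW)$ is the R\'{e}nyi
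capacity of order $\alpha$, also called the Sibson or
Augustin--Csisz\'{a}r capacity. For $0<\beta<C$ they prove the upper
bound
\begin{equation}
n^*(\clW,\epsilon;\beta)\leq\frac{\log(1/\epsilon)}{R(\clW,\beta)}+1,
\qquad
R(\clW,\beta):=\sup_{\alpha\in(1/2,1)}(1-\alpha)(C_\alpha(\clW)-\beta)^+,
\label{eq:VK}
\end{equation}
and they ask for accurate bounds in both
directions~\cite[Section~4.4]{VK}. This is the question we answer. It is
more delicate than the case $\beta=0$, because near capacity an argument
cannot afford to lose any fixed fraction of the rate.

\subsection{Outline of main results}

The natural guess is that~\eqref{eq:VK} is tight up to a constant. This
is false. Proposition~\ref{prop:bsc} shows that, already for the binary
symmetric channel (BSC), dividing $\epsilon$ by four can multiply the
sample complexity by an arbitrarily large factor. The channel functional
in the denominator must therefore depend on $\epsilon$.

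In Section~\ref{sec:prelim} we define the {\em truncated R\'{e}nyi
capacities} $C_{\alpha,\lambda}(\clW)$, obtained by capping at level
$\lambda$ the exponential in the definition of R\'{e}nyi divergence, and
we set
\begin{equation}
R_\lambda(\clW,\beta):=\sup_{\alpha\in(1/2,1)}
(1-\alpha)(C_{\alpha,\lambda}(\clW)-\beta)^+.
\label{eq:Rlambda}
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that for {\em every}
memoryless channel, {\em every} $\beta\geq0$, and every
$\epsilon\leq e^{-3}$, writing $L=\log(1/\epsilon)$,
\begin{equation}
n^*\big(\clW,(L+2)\epsilon;\beta\big)-1
\;\leq\;\frac{\log(1/\epsilon)}{R_{1/\epsilon}(\clW,\beta)}
\;\leq\;n^*\Big(\clW,\frac{\epsilon^2}{10^6L^3};\beta\Big).
\label{eq:intro}
\end{equation}
Equivalently, one single-letter quantity determines the logarithm of the
best risk achievable in at most $n$ channel uses, within a factor that
tends to two uniformly as that risk becomes small
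(Corollary~\ref{cor:risk}). Neither power of $\epsilon$
in~\eqref{eq:intro} can be improved. The power $2$ can, however, be
lowered to $1+\theta$ at the price of a factor $1/\theta$ in the
blocklength.

The closest precedent for~\eqref{eq:intro} is in probability. Hahn and
Klass~\cite{HK} showed that a truncated Chernoff bound gives the tail of
any sum of i.i.d.\ random variables up to a square. In a coding converse
the summands are not identically distributed, and they are not even given
in advance. They depend on an auxiliary output distribution, whose best
choice depends on the order $\alpha$, which in turn depends on the
codeword. The converse in Theorem~\ref{thm:converse} deals with this
without using types, and at a cost that does not grow with $n$. It is
proved in Section~\ref{sec:bounds}, along with the matching achievability
bound.

Section~\ref{s:truncation} identifies conditions under which the
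truncation can be dropped. Under them, \eqref{eq:VK} is uniformly tight
within a factor of $2+o(1)$, and within $1+o(1)$ at rates above the
cutoff rate $C_{1/2}(\clW)$. Section~\ref{sec:cq}
extends~\eqref{eq:intro} to classical-quantum channels.

\section{Preliminaries}
\label{sec:prelim}

{\bf N.B.} All logarithms are natural, and rates are in nats.

\subsection{Truncated R\'{e}nyi divergence and capacities}

Let $P$ be a finitely supported distribution on $A$ and $Q$ a
distribution on $B$. For $(X,Y)$ with joint law $PW$, define the
information density
$$\imath:=\log\frac{w(Y|X)}{q(Y)}\in(-\infty,\infty],$$
where $w(\cdot|x)$ and $q$ are densities of $W(\cdot|x)$ and $Q$ with
respect to a common measure. Note that $\BBE[e^{-\imath}]\leq1$. For
$\alpha\in(0,1)$ and $\lambda\in(1,\infty]$, the {\em truncated
R\'{e}nyi divergence} is
$$D_{\alpha,\lambda}(PW\|P\times Q):=\inf\Big\{t\in{\mathbb R}:
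\BBE\min\big\{e^{(1-\alpha)(t-\imath)},\lambda\big\}\geq1\Big\}.$$
The expectation is continuous and nondecreasing in $t$, so for every real
$E$,
\begin{equation}
(1-\alpha)\big[D_{\alpha,\lambda}(PW\|P\times Q)-\beta\big]\leq E
\quad\Longleftrightarrow\quad
\BBE\min\big\{e^{E+(1-\alpha)(\beta-\imath)},\lambda\big\}\geq1.
\label{eq:equiv}
\end{equation}
The {\em truncated R\'{e}nyi capacity} is
$$C_{\alpha,\lambda}(\clW):=\sup_P\inf_Q
D_{\alpha,\lambda}(PW\|P\times Q),$$
and $R_\lambda(\clW,\beta)$ is given by~\eqref{eq:Rlambda}. For
$\lambda=\infty$ these are the usual R\'{e}nyi divergence,
$C_\alpha(\clW)$ and $R(\clW,\beta)$. We write $R_\lambda$ and $R$ when
the arguments are clear. The following properties are proved in
Appendix~\ref{app:properties}.

\begin{proposition}[Truncated capacities]
\label{prop:properties}
For any memoryless channel:
\begin{itemize}
\item[$(i)$] $C_{\alpha,\lambda}$ and $R_\lambda$ are nonincreasing in
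$\lambda$.
\item[$(ii)$] They do not increase if the input alphabet is restricted or
the output is quantized to finitely many values.
\item[$(iii)$] If $0\leq\beta<C<\infty$ and $\lambda\geq e^C$, then
$R\leq R_\lambda\leq R+e^C/\lambda$.
\end{itemize}
\end{proposition}

\subsection{Auxiliary results}

We use Fan's minimax theorem~\cite{fan} in the following form. If
${\cal X}$ is compact and convex, ${\cal Y}$ is convex, and
$F:{\cal X}\times{\cal Y}\to{\mathbb R}$ is continuous and convex in its
first argument and concave in its second, then
$\min_{\cal X}\sup_{\cal Y}F=\sup_{\cal Y}\min_{\cal X}F$.

The first lemma, proved in Appendix~\ref{app:smooth}, replaces the cap
$\min\{z,\lambda\}$ by a rational function. This will allow the same
converse argument to be used for matrices.

\begin{lemma}[Smooth truncation]
\label{lem:smooth}
Let $L\geq3$ and $1<\lambda<\infty$, and define
$$K:=2\lambda(L+2),\qquad f(z):=\frac{Kz}{K-1+z},\quad z\geq0.$$
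Then $f$ is increasing and concave, and:
\begin{itemize}
\item[$(i)$] $f(z)\leq\min\{K,z^{1-1/K}\}$.
\item[$(ii)$] $f(z)-1\geq(1-1/K)\big[z-1-(z-1)^2/(K-1)\big]$.
\item[$(iii)$] $f(g^t)-1\geq(1-1/K)\,t\,(\min\{g,\lambda\}-1)$, for all
$g\geq0$ and $1+1/L\leq t\leq2$.
\end{itemize}
\end{lemma}

The second lemma is a reverse Markov inequality for products. It does the
work usually done by the Chebyshev or Berry--Esseen bounds, and it
involves neither the number of factors nor the moments of their
logarithms. Its proof is in Appendix~\ref{app:tail}.

\begin{lemma}[Tail of a product]
\label{lem:tail}
Let $\Lambda_1,\ldots,\Lambda_n$ be independent random variables with
mean one and values in $[0,K]$, and let $\Lambda=\prod_i\Lambda_i$. If
$\BBE(\Lambda-T)^+=1/2$, then $T\geq1/2$ and
$$\BBP(\Lambda>T)\geq\frac1{108\,KT\log(4T)}.$$
\end{lemma}

\section{Bounds for general channels}
\label{sec:bounds}

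Throughout this section $\clW$ is an arbitrary memoryless channel,
$\beta\geq0$, and $1<\lambda<\infty$.

\subsection{Achievability}

The direct part combines Gallager's argument~\cite{gallager} with a
minimax choice of the truncation. Whatever is gained by truncating is
spent on shortening the code.

\begin{theorem}[Truncated random coding bound]
\label{thm:direct}
If $nR_\lambda(\clW,\beta)>L>0$, then there is a code of blocklength at
most $n$ whose risk is at most $e^{-L}+(L+1)/\lambda$.
\end{theorem}

\noindent{\sc Proof.}
By~\eqref{eq:equiv}, there are $\alpha\in(1/2,1)$ and $P$ such that, for
all $Q$,
\begin{equation}
\BBE\min\{G_Q,\lambda\}<1,\qquad\mbox{where}\quad
G_Q:=e^{L/n+(1-\alpha)(\beta-\imath)}.
\label{eq:G}
\end{equation}
Take densities with respect to $\nu=\sum_xP(x)W(\cdot|x)$, and consider
only $Q\ll\nu$. The expectation in~\eqref{eq:G} is the minimum of
$\BBE[hG_Q+\lambda(1-h)]$ over functions $h=h(X,Y)$ with values in
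$[0,1]$. These form a weak$^*$ compact convex subset of $L^\infty(PW)$,
and the expression is continuous and affine in $h$ and concave in $Q$. By
the minimax theorem there is a single $h$ such that, with
$\delta:=\BBE[1-h]$,
$$\BBE[hG_Q]\leq1-\lambda\delta\qquad\mbox{for all }Q\ll\nu.$$
In particular, $\lambda\delta\leq1$. Let $\rho=(1-\alpha)/\alpha\in(0,1)$
and $b(y)=\sum_xP(x)h(x,y)w(y|x)^\alpha$. Choosing $q$ proportional to
$b^{1+\rho}$ gives
\begin{equation}
\int b^{1+\rho}\,d\nu\leq
\exp\big\{-(1+\rho)(L/n+\lambda\delta)-\rho\beta\big\},
\label{eq:b}
\end{equation}
a bound which is trivial if $b=0$. Now put
$$k=\Big\lceil\frac L{L/n+\lambda\delta}\Big\rceil\leq n,\qquad
M=\lceil e^{k\beta+L}\rceil,$$
so that $k\delta\leq(L+1)/\lambda$ and $e^{k\beta}/M\leq e^{-L}$.

For $i\leq k$ and $j\leq M$, draw letters $X_i(j)\sim P$ and uniform
variables $U_i(j)$ on $[0,1]$, all independently. The decoder selects a
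message with the largest score
$$m_j(y^k)=\prod_{i=1}^kw(y_i|X_i(j))\,
\IND\{U_i(j)\leq h(X_i(j),y_i)\}.$$
Suppose message $1$ is sent. Its score is zero with probability at most
$k\delta$. Otherwise the score equals the likelihood and, given $y^k$ and
$m_1(y^k)$, the union bound and Markov's inequality bound the probability
of error by
$\big[(M-1)\,\BBE[m_2(y^k)^\alpha]/m_1(y^k)^\alpha\big]^\rho$.
Since $\BBE[m_j(y^k)^\alpha]=\prod_ib(y_i)$ and $1-\alpha\rho=\alpha$,
the error probability averaged over the ensemble is at most
$$k\delta+(M-1)^\rho\Big(\int b^{1+\rho}\,d\nu\Big)^k
\leq\frac{L+1}\lambda+e^{\rho L-(1+\rho)L},$$
by~\eqref{eq:b}. Some code in the ensemble does at least as well.
\qed

\subsection{Converse}

\begin{theorem}[Uniform sphere-packing bound]
\label{thm:converse}
Suppose $L\geq3$ and $nR_\lambda(\clW,\beta)\leq L$.
\begin{itemize}
\item[$(a)$] Every code of blocklength $n$ satisfies
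$$\max\Big\{\Pe,\frac{e^{n\beta}}M\Big\}>
\frac{e^{-L}}{10^6L^3\max\{\lambda,e^L\}}.$$
\item[$(b)$] If, in addition, $\beta\geq C_{1/2}(\clW)$ and
$\lambda\geq ne^\beta$, then $\max\{\lambda,e^L\}$ can be replaced by
$\lambda$.
\end{itemize}
\end{theorem}

The proof ends with the hypothesis testing argument of the
meta-converse~\cite{PPV}. Selecting the tilt by continuity goes back
to~\cite{SGB}. Combining output distributions of different orders is an
idea of Augustin, see~\cite{nakiboglu}, and mixtures of product
distributions were used in~\cite{TT}. The way they are combined here is
different. We join the square roots of the output distributions by
straight segments and stop each codeword at its own point on the
resulting path. By the curvature of the unit ball, a codeword can only
stop near the end of a segment. Consequently, all the product
distributions that are needed have an envelope, in the spirit
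of~\cite{shtarkov}, whose mass is bounded by an absolute constant.

\medskip

\noindent{\sc Proof.}
Let $K$ and $f$ be as in Lemma~\ref{lem:smooth}, so that $K\geq10$, and
write
$$a=L+3,\qquad\kappa=1+1/L,\qquad s_k=\kappa^{-k}\quad(k\geq0).$$
Since $L\geq3$, we have $\kappa^2\leq2$, $\kappa^2L\leq a$, and
$4Le^a\leq e^{3L}$. Let
$$p:=\frac{e^{-L}}{5\cdot10^4L^3\max\{\lambda,e^L\}}$$
in part~$(a)$, and the same with $\lambda$ in place of the maximum in
part~$(b)$. It suffices to show that
\begin{equation}
\Pe+7e^{n\beta}/M\geq p.
\label{eq:target}
\end{equation}

We may assume that $A$ and $B$ are finite. Indeed, a code uses finitely
many input letters. Its decoding sets can be approximated arbitrarily
well, under the finite measure $\sum_jW^n(\cdot|x^n(j))$, by finite
unions of measurable rectangles. So, up to an arbitrarily small change in
$\Pe$, the decoder sees only a finite quantization of each output letter.
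All the hypotheses are preserved, by
Proposition~\ref{prop:properties}~$(ii)$.

\medskip

\noindent{\em Step 1: Admissible pairs.}
Let $\clU$ be the set of nonnegative vectors $u\in{\mathbb R}^B$ with
Euclidean norm $\|u\|\leq1$. Its unit vectors are the square roots of the
output distributions. For $x\in A$ and $u\in\clU$, let
$$Z_{x,u}:=\frac{e^{\beta/2}u(Y)}{\sqrt{W(Y|x)}},\qquad
Y\sim W(\cdot|x).$$
These variables are bounded uniformly in $x$ and $u$. Call a pair
$(s,u)\in(0,1]\times\clU$ {\em admissible} if
\begin{equation}
\BBE f\big(e^{a/n}Z_{x,u}^s\big)\geq1\qquad\mbox{for all }x\in A.
\label{eq:adm}
\end{equation}
The left-hand side is concave in $u$. We claim that for each $k\geq0$
there is a unit vector $u_k\in\clU$ such that $(s,u_k)$ is admissible for
all $s\in[s_{k+1},s_k]$.

Put $r=s_{k+2}$. Apply the hypothesis and~\eqref{eq:equiv} with
$\alpha=1-r/2$. By the compactness of $\clU$, for every $P$ there is a
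$u\in\clU$ with
\begin{equation}
\sum_xP(x)\,\BBE\min\big\{e^{L/n}Z_{x,u}^r,\lambda\big\}\geq1.
\label{eq:hyp}
\end{equation}
For $s\in[s_{k+1},s_k]$, the ratio $t=s/r$ lies in $[\kappa,\kappa^2]$,
so $tL\leq a$ and Lemma~\ref{lem:smooth}~$(iii)$ gives
$$\Phi_{x,s}(u):=\frac1s\Big[\BBE f\big(e^{a/n}Z_{x,u}^s\big)-1\Big]
\geq\frac{1-1/K}r
\Big[\BBE\min\big\{e^{L/n}Z_{x,u}^r,\lambda\big\}-1\Big].$$
The right-hand side does not involve $s$. By~\eqref{eq:hyp}, therefore,
every finite convex combination of the continuous concave functions
$\Phi_{x,s}$ is nonnegative somewhere on $\clU$. The minimax theorem
provides one $u$ at which all of them are nonnegative. This $u$ is
nonzero because $f(0)=0$, and scaling it up to unit norm
preserves~\eqref{eq:adm}. The claim follows.

\medskip

\noindent{\em Step 2: A path.}
In part~$(a)$, set $u_{-1}=u_0$. Let ${\cal P}$ be the union, over
$k\geq0$, of the segments
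$$[s_{k+1},s_k]\times\{u_k\}\qquad\mbox{and}\qquad
\{s_k\}\times[u_k,u_{k-1}].$$
The set ${\cal P}$ is connected and, by concavity, all its points are
admissible. We call $(1,u_{-1})$ its {\em terminal point}.

In part~$(b)$ we continue the path further. Since $\beta\geq C_{1/2}$,
for every $P$ there is a $u$ with $\sum_xP(x)\BBE Z_{x,u}\geq1$. By the
minimax theorem there is a unit vector $u_{-1}\in\clU$ with
$\BBE Z_{x,u_{-1}}\geq1$ for all $x$. The variable
$z=(1+1/n)Z_{x,u_{-1}}$ has $\BBE[z-1]\geq1/n$ and
$$\BBE(z-1)^2\leq\BBE z^2\leq4e^\beta\leq(K-1)/n,$$
so $\BBE f(z)\geq1$ by Lemma~\ref{lem:smooth}~$(ii)$. Hence
$(1,cu_{-1})$ is admissible for all $c\in[e^{(1-a)/n},1]$. Define
${\cal P}$ as above with this $u_{-1}$, append these pairs, and take
$(1,e^{(1-a)/n}u_{-1})$ as the terminal point.

In both cases, associate with each $(s,u)\in{\cal P}$ the output
distribution and threshold
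$$Q_u:=\frac{u^2}{\|u\|^2},\qquad\Theta(s,u):=2Le^a\|u\|^{ns}.$$
Call a point of ${\cal P}$ {\em relevant} if $\Theta(s,u)\geq1/2$. The
terminal point is relevant, as its threshold is $2Le^a$ in part~$(a)$ and
$2eL$ in part~$(b)$.

\medskip

\noindent{\em Step 3: Stopping a codeword.}
Fix $x^n\in A^n$ and let $Y^n\sim W^n(\cdot|x^n)$. We claim that there is
a relevant point $(s,u)$ at which
\begin{equation}
\BBE\min\{1,\Xi\}\geq p,\qquad\mbox{where}\quad
\Xi:=L^{-2/s}e^{n\beta}\frac{Q_u^n(Y^n)}{W^n(Y^n|x^n)}.
\label{eq:stop}
\end{equation}
For $(s,u)\in{\cal P}$, let $z_i=e^{a/n}Z_{x_i,u}^s$, evaluated at $Y_i$,
and define
$$\Pi=\prod_{i=1}^nz_i,\qquad
\Lambda_i=\frac{f(z_i)}{\BBE f(z_i)},\qquad
\Lambda=\prod_{i=1}^n\Lambda_i.$$
Substituting the definitions shows that $\Xi=(2\Pi/\Theta)^{2/s}$. The
$\Lambda_i$ are independent with mean one. By admissibility and
Lemma~\ref{lem:smooth}~$(i)$ they lie in $[0,K]$, and
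\begin{equation}
\Lambda\leq\Pi^{1-1/K}\leq\Pi+1/K\leq\Pi+1/10.
\label{eq:LambdaPi}
\end{equation}
The function $H(s,u):=\BBE(\Lambda-\Theta)^+$ is continuous on
${\cal P}$. At $(s_k,u_k)$ we have $\Theta=2Le^a$, while $\Pi\leq2e^a$
surely for large $k$, because the $Z_{x,u}$ are uniformly bounded and
$s_k\to0$. So $H$ vanishes there. As ${\cal P}$ is connected, there are
two possibilities.

The first is that $H=1/2$ at some point. By Lemma~\ref{lem:tail} this
point is relevant. On the event $\{\Lambda>\Theta\}$,
\eqref{eq:LambdaPi} gives $\Pi\geq\Theta/2$, that is, $\Xi\geq1$. We also
have $K\leq\frac{10}3\lambda L$, $\Theta\leq41Le^L$ and
$\log(4\Theta)\leq3L+\log2\leq3.3L$. The lemma then yields
$$\BBE\min\{1,\Xi\}\geq\frac1{108K\Theta\log(4\Theta)}
\geq\frac{e^{-L}}{5\cdot10^4L^3\lambda}\geq p.$$

The second is that $H<1/2$ at the terminal point, where $s=1$. Then
$\BBE\min\{\Lambda,\Theta\}>1/2$, so $\BBE\min\{\Pi,\Theta\}\geq2/5$
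by~\eqref{eq:LambdaPi}. By Jensen's inequality,
$$\BBE\min\{1,\Xi\}\geq
\frac{\BBE\big[\min\{\Pi,\Theta\}^2\big]}{\Theta^2}
\geq\frac4{25\,\Theta^2}\geq p,$$
where we used $\Theta\leq41Le^L$ in part~$(a)$ and $\Theta=2eL$ in
part~$(b)$. This proves~\eqref{eq:stop}.

\medskip

\noindent{\em Step 4: An envelope.}
We construct a measure $\Omega$ on $B^n$, of mass at most $7$, such that
\begin{equation}
\Omega\geq L^{-2/s}Q_u^n\qquad\mbox{at every relevant point }(s,u).
\label{eq:envelope}
\end{equation}
Consider a point $u=(1-\tau)u_k+\tau u_{k-1}$ of the $k$th chord, at
distance $\Delta$ from its nearer endpoint. Since
$\langle u_k,u_{k-1}\rangle\geq0$,
\begin{equation}
\tfrac12\leq\|u\|^2=1-\tau(1-\tau)\|u_k-u_{k-1}\|^2\leq1-\Delta^2.
\label{eq:chord}
\end{equation}
If $(s_k,u)$ is relevant, then
$e^{-ns_k\Delta^2/2}\geq\|u\|^{ns_k}\geq1/(4Le^a)\geq e^{-3L}$, and so
$$\Delta\leq\Delta_k:=\sqrt{6L/(ns_k)}.$$

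Take the part of the chord within distance $\Delta_k$ of one of its
endpoints, parametrize it by the distance $t$ from that endpoint, and let
$v_t=u/\|u\|$ and $V_t=v_t^{\otimes n}$. Thus $Q_u^n=V_t^2$.
By~\eqref{eq:chord}, the derivative satisfies $\|\dot v_t\|\leq\sqrt2$.
Since $\langle v_t,\dot v_t\rangle=0$, the $n$ terms of $\dot V_t$ are
orthogonal, and $\|\dot V_t\|\leq\sqrt{2n}$. By Cauchy--Schwarz,
$\frac d{dt}V_t^2$ has $\ell^1$ norm at most $2\sqrt{2n}$. Its entries
sum to zero, so its positive part has mass at most $\sqrt{2n}$. Therefore
$$V_0^2+\int\Big(\frac d{dt}V_t^2\Big)^+dt$$
dominates $Q_u^n$ throughout this part of the chord, and its mass is at
most $1+\sqrt{2n}\,\Delta_k=1+\sqrt{12L/s_k}$. The blocklength has
cancelled.

Let $\Omega_k$ be the sum of the measures obtained in this way from the
two endpoints. As $L/s_k\geq3$, its mass is at most $5L/s_k$. Define
$$\Omega:=\sum_{k\geq0}L^{-2/s_k}\Omega_k.$$
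Then~\eqref{eq:envelope} holds on the chords. It also holds at every other
point of ${\cal P}$, because there, for some $k$, we have $s\leq s_k$ and
$u$ is a multiple of an endpoint of the $k$th chord. Finally,
$yL^{-2y}\leq L^{-2}e^{-(y-1)}$ for $y\geq1$, and $1/s_k\geq1+k/L$. Hence
$$\Omega(B^n)\leq\frac5L\sum_{k\geq0}e^{-k/L}\leq\frac{5(L+1)}L<7.$$

\medskip

\noindent{\em Step 5: Testing.}
For the $j$th codeword, let $(s,u)$ be the point found in Step~3.
By~\eqref{eq:envelope},
\begin{align}
1-W^n(D_j|x^n(j))+e^{n\beta}\Omega(D_j)
&\geq1-W^n(D_j|x^n(j))+L^{-2/s}e^{n\beta}Q_u^n(D_j)\nonumber\\
&\geq\BBE\min\{1,\Xi\}\;\geq\;p.
\label{eq:test}
\end{align}
The measure $\Omega$ is the same for all $j$, so averaging over $j$
gives~\eqref{eq:target}.
\qed

\section{Sample complexity of memoryless channels}

\subsection{Nonasymptotic bounds}

We can now state the main result. We use the conventions $1/0=\infty$ and
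$1/\infty=0$.

\begin{theorem}[Sample complexity at every rate]
\label{thm:main}
Let $\clW$ be any memoryless channel, $\beta\geq0$,
$0<\epsilon\leq e^{-3}$, and $L=\log(1/\epsilon)$. For every
$\theta\in[3/L,1]$,
$$n^*\big(\clW,(L+2)\epsilon;\beta\big)-1
\;\leq\;\frac{\log(1/\epsilon)}{R_{1/\epsilon}(\clW,\beta)}
\;\leq\;\frac1\theta\,
n^*\Big(\clW,\frac{\epsilon^{1+\theta}}{10^6L^3};\beta\Big).$$
In particular, \eqref{eq:intro} holds.
\end{theorem}

\noindent{\sc Proof.}
Let $\lambda=1/\epsilon$. The first inequality is trivial if
$R_\lambda=0$, and otherwise it is Theorem~\ref{thm:direct} with
$n=\lfloor L/R_\lambda\rfloor+1$. For the second, use
Theorem~\ref{thm:converse}~$(a)$ with $\theta L$ in place of $L$. It
shows that every code of blocklength $n\leq\theta L/R_\lambda$ has risk
greater than $\epsilon^{1+\theta}/(10^6L^3)$.
\qed

\begin{corollary}[The optimal risk up to a square]
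\label{cor:risk}
Let $\epsilon_n^*$ be the infimum of the risk over all codes of
blocklength at most $n$, and let
$L_n:=\inf\{L>0:nR_{e^L}(\clW,\beta)\leq L\}$. Whenever
$3\leq L_n<\infty$,
$$\frac{e^{-2L_n}}{10^6L_n^3}\;\leq\;\epsilon_n^*\;\leq\;
(L_n+2)e^{-L_n}.$$
\end{corollary}

\noindent{\sc Proof.}
Take $\lambda=e^L$. For $L<L_n$, Theorem~\ref{thm:direct} applies. For
$L>L_n$, Theorem~\ref{thm:converse} applies at every blocklength up to
$n$, by Proposition~\ref{prop:properties}~$(i)$. Let $L\to L_n$.
\qed

\noindent{\bf Remarks.}
\begin{enumerate}
\item {\em Sharpness.} For the noiseless channel with $m$ letters and
$\beta<\log m$, we have $C_{\alpha,\lambda}=\log m$ and
$R_\lambda=(\log m-\beta)/2$. Uncoded transmission gives
$n^*(\clW,\epsilon^c;\beta)\leq cL/(2R_\lambda)+1$, so the power $2$
in~\eqref{eq:intro} cannot be lowered. The power $1$ on the left cannot be
raised, by Corollary~\ref{cor:untruncated}~$(b)$ below, applied to any
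fixed BSC with $C_{1/2}\leq\beta<C$.

\item {\em Random coding.} The codes in Theorem~\ref{thm:direct} have
i.i.d.\ letters. So if any code, on any channel, has risk $\epsilon$, then
an i.i.d.\ random code that is no longer has risk $\epsilon^{1/2-o(1)}$ at
the same target rate. The $o(1)$ term depends on $\epsilon$ alone.

\item {\em Evaluation.} For a DMC, the minimax theorem shows that
$C_{\alpha,\lambda}\leq t$ if and only if some $Q$ satisfies
$$\sum_y\min\big\{e^{(1-\alpha)t}W(y|x)^\alpha Q(y)^{1-\alpha},\,
\lambda W(y|x)\big\}\geq1\qquad\mbox{for all }x.$$
This is a convex feasibility problem in $|B|$ variables.

\item {\em The risk criterion.} Passing to maximal error probability
changes the risk by at most a factor of two, by expurgation as
in~\cite[Proposition~3.1]{VK}. The additional $\log(1/\epsilon)$ nats in
the definition of $n^*$ play a more essential role. Without them, the
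optimal blocklength of a DMC stays bounded as $\epsilon\to0$ exactly when
a zero-error code of rate $\beta$ exists, so a uniform formula would have
to determine the zero-error capacity.

\item {\em Scope.} Constraints on individual input letters, such as an
amplitude constraint on a Gaussian or Poisson channel, are covered.
Power constraints over the whole block, and feedback, are not. The
constants have not been optimized, and Theorem~\ref{thm:converse}~$(a)$
is only informative for risks below about $10^{-10}$. For numerical work
on one given channel, the bounds in~\cite{PPV} remain preferable.
\end{enumerate}

\subsection{The role of truncation}
\label{s:truncation}

The next result rules out any characterization of
$n^*(\clW,\epsilon;\beta)$, up to absolute constants, by an expression of
the form $\log(1/\epsilon)/F(\clW,\beta)$. In particular,
\eqref{eq:VK} can be loose by an unbounded factor.

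\begin{proposition}[Instability of the sample complexity]
\label{prop:bsc}
For every $0<\epsilon\leq1/10$ there are a BSC $\clW$ and a rate
$0<\beta<C(\clW)$ such that
$$n^*(\clW,\epsilon/4;\beta)\geq
\frac{n^*(\clW,\epsilon;\beta)}{\epsilon\log(1/\epsilon)}.$$
\end{proposition}

\noindent{\sc Proof.}
Let $\ell=\log(1/\epsilon)$ and $m=\lceil e^{1/\epsilon}\rceil$. Take
crossover probability $p=\epsilon/m$ and $\beta=\log2-\ell/m>0$. Then
$\beta<C$, because
$$m(\log2-C)\leq\epsilon\log(e/p)\leq1+\epsilon(2+\ell)<\ell.$$
Sending $m$ uncoded bits has risk $\epsilon$, so
$n^*(\clW,\epsilon;\beta)\leq m$.

Now take a code of blocklength $n$ and risk at most $\epsilon/4$, so that
$2^n/M\leq(\epsilon/4)e^{n\ell/m}$. Its probability of correct decoding
is at most $2^n/M$, which forces $n\geq m$. Moreover, each output other
than the transmitted word has probability at most $p$. Therefore
$$1-\frac\epsilon4\leq(1-p)^n+\frac{p\,2^n}M
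\leq1-\frac\epsilon2+\frac{p\epsilon}4e^{n\ell/m}.$$
It follows that $e^{n\ell/m}\geq1/p\geq e^{1/\epsilon}$, that is,
$n\geq m/(\epsilon\ell)$.
\qed

In this example the gap to capacity is exponentially small in
$1/\epsilon$. If neither $e^C$ nor $1/R$ is too large compared with
$1/\epsilon$, the ordinary R\'{e}nyi capacities suffice.

\begin{corollary}[Untruncated bounds]
\label{cor:untruncated}
Let $\epsilon\to0$, and let $\clW$ and $\beta$ vary arbitrarily with
$\epsilon$, subject to $0\leq\beta<C<\infty$ and $R>0$. The upper
bound~\eqref{eq:VK} holds, and:
\begin{itemize}
\item[$(a)$] If $e^C\sqrt\epsilon=o(\min\{1,R\})$, then
$n^*(\clW,\epsilon;\beta)\geq(\frac12-o(1))\log(1/\epsilon)/R$.
\item[$(b)$] If $\beta\geq C_{1/2}$ and
$C+\log(1+1/R)=o(\log(1/\epsilon))$, then
$$n^*(\clW,\epsilon;\beta)\geq(1-o(1))\log(1/\epsilon)/R.$$
\end{itemize}
\end{corollary}

\noindent{\sc Proof.}
Write $\ell=\log(1/\epsilon)$. If $nR>\ell$, then
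Theorem~\ref{thm:direct}, with $\ell<L<nR$ and $\lambda$ large, gives a
code of risk at most $\epsilon$. This proves~\eqref{eq:VK} for general
alphabets.

For $(a)$, take $\lambda=\epsilon^{-1/2}$ and $L=\ell/2-3\log\ell-14$.
Theorem~\ref{thm:converse}~$(a)$ gives $n^*\geq L/R_\lambda$, and
$R_\lambda=(1+o(1))R$ by Proposition~\ref{prop:properties}~$(iii)$.

For $(b)$, take $n=n^*\leq\ell/R+1$, $\lambda=ne^C=e^{o(\ell)}$ and
$L=nR+3$. Then $nR_\lambda\leq L$ by the same proposition, and
Theorem~\ref{thm:converse}~$(b)$ gives $L+3\log L\geq\ell-o(\ell)$.
\qed

\section{Classical-quantum channels}
\label{sec:cq}

A {\em classical-quantum channel} assigns to each $x$ in an arbitrary set
$A$ a density matrix $W_x$ on a finite-dimensional Hilbert space. The
input $x^n$ produces $W_{x_1}\otimes\cdots\otimes W_{x_n}$, and the
decoder is a measurement, that is, a list of positive semidefinite
matrices $D_1,\ldots,D_M$ summing to $I$. Risk and sample complexity are
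defined as before. Sphere-packing bounds for a fixed such channel are due
to Dalai~\cite{dalai} and were refined in~\cite{CHT}.

\subsection{Preliminaries}

Let $\omega$ and $\sigma$ be density matrices with eigenvalues
$\omega_l,\sigma_m$ and orthonormal eigenvectors $\psi_l,\chi_m$.
Following Nussbaum and Szko{\l}a~\cite{NS}, let $\imath(\omega\|\sigma)$
be a random variable equal to $\log(\omega_l/\sigma_m)$ with probability
$\omega_l|\langle\psi_l,\chi_m\rangle|^2$. For tensor products, it is
distributed as the sum of independent variables corresponding to the
factors.

We define $C_{\alpha,\lambda}$ and $R_\lambda$ as in
Section~\ref{sec:prelim}, with $Q$ ranging over density matrices and
$\imath=\imath(W_X\|Q)$, $X\sim P$. For $\lambda=\infty$ this gives the
Petz--R\'{e}nyi capacity. We need three known facts.

\begin{proposition}[Quantum tests]
\label{prop:quantum}
Let $\gamma>0$ and $\imath=\imath(\omega\|\sigma)$.
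\begin{itemize}
\item[$(i)$] {\rm\cite{NS}} For every $0\leq T\leq I$,
$\;\tr[\omega(I-T)]+\gamma\tr[\sigma T]
\geq\frac12\BBE\min\{1,\gamma e^{-\imath}\}$.
\item[$(ii)$] {\rm\cite[Section~3.2]{li}} If the support of $\sigma$
contains that of $\omega$, there is a projector $T$ with
$\tr[\omega(I-T)]\leq\BBP(\imath<\log\gamma)$ and
$\tr[\sigma T]\leq1/\gamma$.
\item[$(iii)$] {\rm\cite[Lemma~2]{HN}} Given matrices $0\leq T_j\leq I$,
$1\leq j\leq M$, there is a measurement with
$I-D_j\leq2(I-T_j)+4\sum_{j'\neq j}T_{j'}$ for all $j$.
\end{itemize}
\end{proposition}

\subsection{Sample complexity of classical-quantum channels}

\begin{theorem}[Classical-quantum sample complexity]
\label{thm:cq}
Theorem~\ref{thm:converse} holds for every classical-quantum channel
$\clW$. Moreover, with $\beta,\epsilon,L$ and $\theta$ as in
Theorem~\ref{thm:main},
$$\frac12\,n^*\big(\clW,4(L+2)\epsilon;\beta\big)-1
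\;\leq\;\frac{\log(1/\epsilon)}{R_{1/\epsilon}(\clW,\beta)}
\;\leq\;\frac1\theta\,
n^*\Big(\clW,\frac{\epsilon^{1+\theta}}{10^6L^3};\beta\Big).$$
\end{theorem}

\noindent{\sc Proof.}
We go through the proof of Theorem~\ref{thm:converse}, after restricting
$A$ to the letters used by the code. Let $\clU$ be the set of positive
semidefinite matrices with Hilbert--Schmidt norm at most one. If $W_x$
has eigenpairs $(\omega_l,\psi_l)$ and $u$ has eigenpairs
$(\mu_m,\chi_m)$, let $Z_{x,u}$ equal $e^{\beta/2}\mu_m/\sqrt{\omega_l}$
with probability $\omega_l|\langle\psi_l,\chi_m\rangle|^2$. For every
continuous function $\varphi$,
\begin{equation}
\BBE\varphi(Z_{x,u})=\sum_{l:\,\omega_l>0}\omega_l
\big\langle\psi_l,\varphi\big(e^{\beta/2}u/\sqrt{\omega_l}\big)\psi_l
\big\rangle.
\label{eq:spectral}
\end{equation}
So the law of $Z_{x,u}$ is weakly continuous in $u$, and its mean is
linear in $u$. As before, these variables are uniformly bounded,
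$\BBE Z_{x,u}^2\leq e^\beta$, and $Z_{x,cu}$ has the law of $cZ_{x,u}$.

For $s\leq1$ and $c>0$, the map $z\mapsto f(cz^s)$ is a composition of
operator monotone functions on $[0,\infty)$, and is therefore operator
concave~\cite[Chapter~V]{bhatia}. By~\eqref{eq:spectral}, the left-hand
side of~\eqref{eq:adm} is again concave in $u$. Steps~1--3 use nothing
else about the channel, so they hold with independent variables
$Z_{x_i,u}$ and with
$$\Xi=L^{-2/s}\exp\big\{n\beta-
\imath(W_{x_1}\otimes\cdots\otimes W_{x_n}\|Q_u^{\otimes n})\big\}.$$

In Step~4, read trace for mass, trace norm for $\ell^1$ norm, and the
semidefinite order for domination. Positive semidefinite matrices have
nonnegative inner products, and the trace norm of
$V_t\dot V_t+\dot V_tV_t$ is at most $2\|V_t\|\|\dot V_t\|$, so the
estimates are unchanged. In Step~5, Proposition~\ref{prop:quantum}~$(i)$
gives~\eqref{eq:test} with an extra factor of $1/2$. The risk is thus at
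least $p/16$. Since $16\cdot5\cdot10^4<10^6$, this proves
Theorem~\ref{thm:converse}, and the second inequality follows as in
Theorem~\ref{thm:main}.

For the first inequality, let $\lambda=1/\epsilon$, assume
$R_\lambda>0$, and put $n=\lfloor L/R_\lambda\rfloor+1$. Choose $\alpha$
and $P$ as in~\eqref{eq:G}, and take $Q=\sum_xP(x)W_x$. With
$\delta=\BBP(G_Q>\lambda)$, that inequality reads
$\BBE[G_Q\IND\{G_Q\leq\lambda\}]<1-\lambda\delta$. Set
$$k=\Big\lceil\frac{2L}{L/n+\lambda\delta}\Big\rceil\leq2n,\qquad
M=\lceil e^{k\beta+L}\rceil,\qquad\gamma=e^{k\beta+2L}.$$
Let $(\imath_i,G_i)$, $i\leq k$, be independent copies of $(\imath,G_Q)$.
If $\sum_i\imath_i<\log\gamma$, then $\prod_iG_i\geq e^{kL/n-L}$. Applying
Markov's inequality on the event that all $G_i\leq\lambda$,
$$\BBP\Big(\sum_{i=1}^k\imath_i<\log\gamma\Big)
\leq k\delta+e^{L-kL/n}(1-\lambda\delta)^k
\leq\frac{2L+1}\lambda+e^{-L}=(2L+2)\epsilon.$$
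Draw $M$ codewords independently from $P^k$. Test each against
$Q^{\otimes k}$ as in Proposition~\ref{prop:quantum}~$(ii)$, and combine
the tests as in~$(iii)$. The expected error probability is at most
$$2(2L+2)\epsilon+4(M-1)/\gamma\leq4(L+2)\epsilon,$$
while $e^{k\beta}/M\leq\epsilon$. Hence
$n^*(\clW,4(L+2)\epsilon;\beta)\leq2n$.
\qed

\begin{appendices}

\section{Proof of Proposition~\ref{prop:properties}}
\label{app:properties}

Part~$(i)$ is clear from the definitions, as is the statement about
inputs in~$(ii)$. Let $Y'$ be a quantization of $Y$, and let $\imath'$ be
the information density of the quantized channel relative to the image of
$Q$. Then $\BBE[e^{-\imath}|X,Y']\leq e^{-\imath'}$. The function
$z\mapsto\min\{(e^tz)^{1-\alpha},\lambda\}$ is concave and nondecreasing,
so by Jensen's inequality quantization can only increase the expectation
defining $D_{\alpha,\lambda}$. This proves~$(ii)$.

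For~$(iii)$, fix $P$ and $\alpha\in(1/2,1)$. Let $Q$ minimize the
untruncated divergence; its density is proportional to
$(\sum_xP(x)w(\cdot|x)^\alpha)^{1/\alpha}$. Then
$G=e^{R+(1-\alpha)(\beta-\imath)}$ has $\BBE G\geq1$. Since
$C_\alpha\leq C$ for all $\alpha<1$, we have $R\leq(C-\beta)/2$. Also
$2(1-\alpha)\leq1$ and $\BBE e^{-\imath}\leq1$, so
$\BBE G^2\leq e^{2R+\beta}\leq e^C$. Put $\eta=e^C/\lambda\leq1$. From
$\min\{z,\lambda\}\geq z-z^2/(4\lambda)$ we get
$$\BBE\min\{(1+\eta)G,\lambda\}\geq1+\eta-\tfrac14(1+\eta)^2\eta\geq1.$$
By~\eqref{eq:equiv}, $R_\lambda\leq R+\log(1+\eta)\leq R+\eta$. The lower
bound follows from~$(i)$.
\qed

\section{Proof of Lemma~\ref{lem:smooth}}
\label{app:smooth}

Writing $f(z)=K-K(K-1)/(K-1+z)$ shows that $f$ is increasing, concave and
at most $K$. The rest of~$(i)$ is the arithmetic-geometric mean inequality
$(K-1+z)/K\geq z^{1/K}$. Part~$(ii)$ follows from the identity
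\begin{equation}
\frac{f(z)-1}{1-1/K}=\frac{K(z-1)}{K+z-1}=z-1-\frac{(z-1)^2}{K+z-1}.
\label{eq:fid}
\end{equation}

In~$(iii)$ we may assume $g\leq\lambda$, by monotonicity. Let
$y=t(g-1)\leq2\lambda$, so that $K-y\geq2\lambda(L+1)$. On $(0,\lambda]$
the second derivative of $g\mapsto g^t$ is at least $t(t-1)/\lambda$, and
$(t-1)/t\geq1/(L+1)$. By Taylor's theorem,
$$g^t-1\geq y+\frac{(t-1)y^2}{2t\lambda}\geq y+\frac{y^2}{K-y}
=\frac{Ky}{K-y}.$$
For $z=g^t$ this rearranges to $K(z-1)/(K+z-1)\geq y$,
and~\eqref{eq:fid} completes the proof.
\qed

\section{Proof of Lemma~\ref{lem:tail}}
\label{app:tail}

Since $\BBE(\Lambda-T)^+\geq1-T$, we have $T\geq1/2$. Write
$p=\BBP(\Lambda>T)$, and let a tilde refer to the probability measure
$d\widetilde\BBP=\Lambda\,d\BBP$. Under it the $\Lambda_i$ are
independent and positive, with laws $z\,\nu_i(dz)$, where $\nu_i$ is the
original law of $\Lambda_i$. We compare two bounds on the variance of
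$\phi:=(1-T/\Lambda)^+$.

First, $\widetilde\BBE\phi=1/2$ and
$\widetilde\BBE[\phi(1-\phi)]\leq
\widetilde\BBE[(T/\Lambda)\IND\{\Lambda>T\}]=Tp$. Hence
\begin{equation}
\widetilde{\Var}(\phi)\geq\tfrac14-Tp.
\label{eq:varlow}
\end{equation}

Next, let $\Lambda^{(i)}$ and $\phi^{(i)}$ be obtained by replacing
$\Lambda_i$ with an independent copy $\Lambda_i'$ under $\widetilde\BBP$.
The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} states that
$\widetilde{\Var}(\phi)\leq
\sum_i\widetilde\BBE\big[((\phi-\phi^{(i)})^+)^2\big]$.
Considering separately $\Lambda^{(i)}\geq T$ and $\Lambda^{(i)}<T$ gives
$$(\phi-\phi^{(i)})^+\leq\IND\{\Lambda>T\}\,
\min\Big\{1,\frac T{\Lambda^{(i)}}\Big\}
\Big(1-\frac{\Lambda_i'}{\Lambda_i}\Big)^+,$$
and $T/\Lambda^{(i)}\leq KT/(\Lambda\Lambda_i')$. Squaring and integrating
out $\Lambda_i'$ therefore gives at most
$$\IND\{\Lambda>T\}\int\min\Big\{z,\frac{KT}\Lambda\Big\}
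\big((1-z/\Lambda_i)^+\big)^2\,\nu_i(dz).$$
Define
$$\Gamma_i:=\int\big((1-z/\Lambda_i)^+\big)^2\,\nu_i(dz)\in[0,1],\qquad
\Gamma:=\sum_i\Gamma_i.$$
The integrand of $\Gamma_i$ is nonincreasing in $z$ and $\nu_i$ has mean
one. So, by Chebyshev's association inequality, inserting a factor $z$
does not increase the integral. It follows that, for every $m\geq0$,
\begin{equation}
\widetilde{\Var}(\phi)\leq\widetilde\BBE\Big[\IND\{\Lambda>T\}
\min\Big\{1,\frac{KT}\Lambda\Big\}\Gamma\Big]
\leq mKTp+\widetilde\BBE(\Gamma-m)^+.
\label{eq:varup}
\end{equation}

It remains to control $\Gamma$. For $0\leq z<z'$ we have
$(z'-z)^2/z'\leq4(\sqrt{z'}-\sqrt z)^2$, and so
$$\widetilde\BBE\Gamma_i
=\iint_{z<z'}\frac{(z'-z)^2}{z'}\,\nu_i(dz)\nu_i(dz')
\leq4\big[1-(\BBE\sqrt{\Lambda_i})^2\big]
\leq-8\log\BBE\sqrt{\Lambda_i}.$$
Also, $1/2=\BBE\min\{\Lambda,T\}\leq\sqrt T\,\BBE\sqrt\Lambda$. Summing
over $i$ gives $\widetilde\BBE\Gamma\leq\mu:=4\log(4T)$. The $\Gamma_i$
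are independent and lie in $[0,1]$, so
$\widetilde{\Var}(\Gamma)\leq\mu$ as well. Using
$(y-c)^+\leq y^2/(4c)$ with $y=\Gamma-\widetilde\BBE\Gamma$ and $c=2\mu$,
we obtain $\widetilde\BBE(\Gamma-3\mu)^+\leq1/8$.

Finally, take $m=3\mu$ in~\eqref{eq:varup} and compare
with~\eqref{eq:varlow}. Since $K\geq1$ and $\log(4T)\geq\log2$,
$$\tfrac18\leq Tp\,\big[1+12K\log(4T)\big]\leq13.5\,KTp\log(4T),$$
which is the stated bound.
\qed

\end{appendices}

\begin{thebibliography}{99}

\bibitem{bhatia}
R.~Bhatia. {\em Matrix Analysis}. Springer, 1997.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
{\em Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CHT}
H.-C. Cheng, M.-H. Hsieh, and M.~Tomamichel.
Quantum sphere-packing bounds with polynomial prefactors.
{\em IEEE Trans. Inform. Theory}, 65, 2019. arXiv:1704.05703.

\bibitem{dalai}
M.~Dalai. Lower bounds on the probability of error for classical and
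classical-quantum channels.
{\em IEEE Trans. Inform. Theory}, 59:8027--8056, 2013.

\bibitem{fan}
K.~Fan. Minimax theorems.
{\em Proc. Nat. Acad. Sci. USA}, 39:42--47, 1953.

\bibitem{gallager}
R.G. Gallager. A simple derivation of the coding theorem and some
applications. {\em IEEE Trans. Inform. Theory}, 11:3--18, 1965.

\bibitem{HK}
M.G. Hahn and M.J. Klass. Approximation of partial sums of arbitrary
i.i.d.\ random variables and the precision of the usual exponential upper
bound. {\em Ann. Probab.}, 25:1451--1470, 1997.

\bibitem{HN}
M.~Hayashi and H.~Nagaoka. General formulas for capacity of
classical-quantum channels.
{\em IEEE Trans. Inform. Theory}, 49:1753--1768, 2003.

\bibitem{li}
K.~Li. Second-order asymptotics for quantum hypothesis testing.
{\em Ann. Statist.}, 42:171--189, 2014.

\bibitem{nakiboglu}
B.~Nakibo\u{g}lu. The sphere packing bound via Augustin's method.
{\em IEEE Trans. Inform. Theory}, 65, 2019. arXiv:1611.06924.

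\bibitem{NS}
M.~Nussbaum and A.~Szko{\l}a. The Chernoff lower bound for symmetric
quantum hypothesis testing. {\em Ann. Statist.}, 37:1040--1057, 2009.

\bibitem{PJL}
A.~Pensia, V.~Jog, and P.-L. Loh. The sample complexity of simple binary
hypothesis testing. In {\em Conference on Learning Theory}, 2024.

\bibitem{PPV}
Y.~Polyanskiy, H.V. Poor, and S.~Verd\'{u}. Channel coding rate in the
finite blocklength regime.
{\em IEEE Trans. Inform. Theory}, 56:2307--2359, 2010.

\bibitem{SGB}
C.E. Shannon, R.G. Gallager, and E.R. Berlekamp. Lower bounds to error
probability for coding on discrete memoryless channels.~I.
{\em Inform. Control}, 10:65--103, 1967.

\bibitem{shtarkov}
Yu.M. Shtarkov. Universal sequential coding of single messages.
{\em Probl. Inform. Transm.}, 23:175--186, 1987.

\bibitem{strassen}
V.~Strassen. Asymptotische Absch\"{a}tzungen in Shannons
Informationstheorie. In {\em Trans. Third Prague Conf. Information
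Theory}, pages 689--723, 1964.

\bibitem{TT}
M.~Tomamichel and V.Y.F. Tan. A tight upper bound for the third-order
asymptotics for most discrete memoryless channels.
{\em IEEE Trans. Inform. Theory}, 59:7041--7051, 2013.

\bibitem{VK}
T.~Viaud and I.~Kontoyiannis. The sample complexity of channel coding.
arXiv preprint, November 2026.

\end{thebibliography}

\end{document}
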